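\documentclass[aps,prd,showkeys]{revtex4-2}
\usepackage{amsmath}
\usepackage{booktabs}
\usepackage{hyperref}
\begin{document}

\title{All-order upper limits on the pair production of magnetic monopoles and high-electric-charge objects in proton-proton and heavy-ion collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive an upper limit on the photon-fusion cross section for magnetic monopoles and high-electric-charge objects that holds to all orders in their coupling, includes every partial wave, and does not depend on their charge or spin. It follows from unitarity, crossing and standard analyticity assumptions for light-by-light scattering. The dynamics enters through one number, the strength of spin-2 photon-photon scattering below the pair threshold. If this scattering does not become strong before the threshold, then $\int\sigma\,ds/s^3\le 13\pi/(72m^6)$ for particles of mass $m$. The leading-order cross section for a Dirac monopole exceeds this limit by a factor of 101 for spin-$\frac12$ and 22 for spin-0. For electric charges, the limit is exceeded from $|z|=22$ and $|z|=32$, respectively. The published resummed cross sections exceed it by at least as much. We convert the result into limits for proton-proton and ultraperipheral lead-lead collisions at the LHC.
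\end{abstract}

\keywords{magnetic monopoles, high-electric-charge objects, photon fusion, unitarity, dispersion relations}
\maketitle

\section{\label{sec:intro}Introduction}

Dirac's quantization condition~\cite{Dirac} fixes the smallest magnetic charge at $g_\textrm{D}=e/2\alpha$. A monopole with this charge couples to the photon with strength
\begin{equation}
\alpha_g=\frac{g_\textrm{D}^2}{4\pi}=\frac{1}{4\alpha}\approx 34,
\end{equation}
where we use Heaviside-Lorentz units and $\alpha=1/137$. A high-electric-charge object (HECO) of charge $ze$ has $\alpha_g=z^2\alpha$, which exceeds unity from $|z|=12$. Neither kind of highly ionising particle (HIP) can be described by an expansion in $\alpha_g$.

Mass limits at colliders nevertheless require a production cross section. Song and Taylor~\cite{SongTaylor} computed the Drell-Yan and photon-fusion cross sections of spin-0 and spin-$\frac12$ HIPs at leading order (LO), for proton-proton and ultraperipheral lead-lead collisions, and found that photon fusion dominates. Their models, and the related ones of~\cite{Baines}, are the benchmarks of the LHC searches~\cite{ATLAS,MitsouReview}.

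Later work has not settled how far the true cross sections lie from these benchmarks. Alexandre, Mavromatos, Mitsou and Musumeci applied a Dyson-Schwinger resummation, which multiplies the HECO photon-fusion cross section by $1.477^4\approx4.76$ for spin-$\frac12$~\cite{ResumFermion} and by 2.76 for spin-0~\cite{ResumScalar}. They have also argued that resummation justifies the LO monopole cross sections~\cite{ResumMonopole}. On the other hand, Javaid et al.~\cite{Javaid} showed that the LO photon-fusion amplitudes for monopoles violate partial-wave unitarity, and concluded that higher orders could be large in either direction. For composite monopoles, an exponential suppression has long been expected~\cite{Drukier}. Diphoton data constrain virtual HIPs~\cite{MitsouMusumeci}, which is a separate question from their production rate.

Unitarity alone does not limit the photon-fusion cross section, because infinitely many partial waves contribute. Bounds of the Froissart type~\cite{Yndurain,Martin,Correia} control such sums, but rely on a mass gap that photons lack. We use instead a null constraint, that is, a sum rule on partial waves implied by crossing symmetry~\cite{Tolley,CaronHuot}. Null constraints for photons were developed in~\cite{Henriksson1,Henriksson2}, and photon scattering was bootstrapped nonperturbatively in~\cite{Haring}. Combining dispersive sum rules with the unitarity limit on a few low partial waves is an established way to bound low-energy couplings~\cite{CaronHuot,Davighi,Chiang}. Maximizing the inelastic rather than the total cross section follows Martin~\cite{Martin}.

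In this paper, we combine these ideas to obtain what is, to our knowledge, the first all-order limit on the photon-fusion production of HIPs. Section~\ref{sec:partonic} sets up the partonic cross sections. Section~\ref{sec:sumrule} derives the sum rule without assuming weak coupling, and section~\ref{sec:limit} turns it into a cross-section limit. Section~\ref{sec:validation} evaluates the benchmark models and uses them to validate the sum rule. Section~\ref{sec:collisions} treats proton and ion beams, and section~\ref{sec:results} gives the results.

\section{\label{sec:partonic}Partonic cross sections for HIP production}

We work in the setting of the benchmark models. The photon couples to the HIP and to any other states of its sector. Standard-Model charged particles supply the colliding partons but do not run in loops, and gravity is neglected.

Let $\sigma(s)$ be the unpolarized cross section for two photons of invariant mass $\sqrt s$ to produce a HIP pair together with anything else, including any number of photons. For a HIP of mass $m$, we write
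\begin{equation}
M=2m,\qquad x=\frac{M^2}{s},\qquad \beta=\sqrt{1-x},\qquad \sigma(s)=\frac{2\pi}{s}\,y(x).
\end{equation}

\subsection{Photon fusion at leading order}

With $l=\ln[(1+\beta)/(1-\beta)]$, the benchmark cross sections are those of scalar and spinor QED:
\begin{align}
y_\text{LO}&=\alpha_g^2\left[\beta(1+x)-\tfrac12x(2-x)\,l\right] &&\text{for spin-0},\label{eq:LO0}\\
y_\text{LO}&=\alpha_g^2\left[(2+2x-x^2)\,l-2\beta(1+x)\right] &&\text{for spin-}\tfrac12.\label{eq:LOhalf}
\end{align}
(The spin-0 formula printed in the arXiv version of~\cite{SongTaylor} has $\beta x^2$ in place of $\beta x$, but the values tabulated there follow \eqref{eq:LO0}.) The velocity-dependent coupling $g\beta$ of~\cite{Baines} multiplies both expressions by $\beta^4$.

\subsection{Photon fusion to all orders}

Let $T_0(s,t)$ and $T_2(s,t)$ be the exact light-by-light amplitudes for the helicities $++\to++$ and $+-\to+-$. Their partial-wave expansions are
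\begin{equation}
\label{eq:pw}
T_\lambda(s,t)=8\pi i\sum_J w_{\lambda J}\,[1-S_{\lambda J}(s)]\,d^J_{\lambda\lambda}(\theta),\qquad \cos\theta=1+\frac{2t}{s}.
\end{equation}
The weights are $w_{0J}=2(2J+1)$ for $J=0,2,4,\dots$ and $w_{2J}=2J+1$ for $J=2,3,4,\dots$. The factor of 2 in $w_{0J}$ accounts for identical photons. Unitarity requires $|S_{\lambda J}|\le1$, so the absorptive parts satisfy
\begin{equation}
0\le\rho_{\lambda J}\equiv1-\operatorname{Re}S_{\lambda J}\le2 .
\end{equation}

For initial helicity $\lambda$, the cross section into all non-elastic final states is $(4\pi/s)\sum_Jw_{\lambda J}(1-|S_{\lambda J}|^2)$. The other two initial helicity states have the same elastic amplitudes by CPT and Bose symmetry. Averaging over helicities gives
\begin{equation}
\label{eq:ybound}
y\le\sum_{\lambda,J}w_{\lambda J}\left(1-|S_{\lambda J}|^2\right).
\end{equation}
Each term is bounded, but the sum is not.

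\subsection{The Drell-Yan mechanism}

Drell-Yan production involves only $J=1$, so an elementary unitarity argument suffices, similar to those reviewed in~\cite{Milton}. For an $SU(2)$-singlet HECO far above the electroweak scale, photon and $Z^0$ exchange combine into hypercharge exchange. This holds for spin-0 as well, as noted in~\cite{ResumScalar}.

To lowest order in the Standard-Model vertex, the $S$-matrix element from a fermion pair of hypercharge $Y_f$ to a HIP state $X$ factorizes as $Y_f\tau_X$. Unitarity for the state proportional to $\sum_fY_f|f\bar f\rangle$ gives $\sum_X|\tau_X|^2\le1/\sum_fY_f^2=1/10$, where the sum runs over all Standard-Model Weyl fermions. After averaging over quark spins and colours,
\begin{equation}
\label{eq:DY}
\sigma(q\bar q\to\text{HECOs})\le\frac{\pi}{10s}\left(Y_{q_L}^2+Y_{q_R}^2\right).
\end{equation}
The LO cross section is $(2\pi\alpha_Y^2/9s)(Y_{q_L}^2+Y_{q_R}^2)z^2R$, with $\alpha_Y\approx0.0102$. Here $R=\beta(3-\beta^2)/2$ for spin-$\frac12$ and $R=\beta^3/4$ for spin-0. It respects \eqref{eq:DY} at all energies up to $|z|\approx66$ and $|z|\approx130$, respectively. The rest of this paper concerns photon fusion.

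\section{\label{sec:sumrule}A sum rule for light-by-light scattering}

\subsection{Assumptions}

Crossing symmetry expresses both amplitudes through one function $F(s|t,u)$, symmetric in its last two arguments, where $s+t+u=0$:
\begin{equation}
T_0(s,t)=s^2F(s|t,u),\qquad T_2(s,t)=u^2F(u|s,t).
\end{equation}
In addition to unitarity and crossing, we assume the following.
\begin{enumerate}
\item The forward slope $H(s)=\partial_tF(s|t,-s-t)|_{t=0}$ exists and is analytic for $\operatorname{Im}s>0$.
\item The forward amplitudes and their slopes grow more slowly than $s^2$. Precisely, $T_2(s,0)/s^2\to0$ and $H(s)\to0$ as $|s|\to\infty$.
\item At low energy $E$, the standard expansion
\begin{equation}
\label{eq:low}
F(s|t,u)=g_2+g_3s+O(E^4\ln E)
\end{equation}
holds with real $g_2$ and $g_3$, and may be differentiated once in $t$.
\end{enumerate}
These are the usual hypotheses of dispersive work on photons~\cite{Henriksson1,Haring}, although they have not been derived axiomatically for massless particles. We do not assume that the coupling is weak at any energy.

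The remainder in \eqref{eq:low}, including photon loops, is given in equations (1.6)--(1.8) of~\cite{Haring}. Its leading singularity in $t$ is $t^2\ln(-t)$, which leaves the first derivative finite. The only linear term allowed by the $t\leftrightarrow u$ symmetry is $t+u=-s$. Hence $H(s)=O(s\ln s)$ as $s\to0$.

\subsection{Derivation}

We integrate $H(s)/s$ around the upper half-plane. The large arc vanishes by assumption 2, and the small arc around the origin vanishes by assumption 3.

On the positive real axis, $H=\partial_tT_0/s^2$. On the negative axis, we use $F(s|t,u)=T_2(u,t)/s^2$ with $u=-s-t$. At $s=-s'+i0$ the variable $u$ lies below its cut, so $H$ is the complex conjugate of $(\partial_t-\partial_{s'})T_2(s',t)/s'^2$. The imaginary part of the contour integral is therefore
\begin{equation}
\label{eq:contour}
\int_0^\infty\frac{ds}{s^3}\operatorname{Im}\left[\partial_tT_0+\partial_tT_2-\partial_sT_2\right]_{t=0}=0 .
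\end{equation}
Integration by parts replaces $-\partial_sT_2$ by $-3T_2/s$. There are no boundary terms, since $\operatorname{Im}T_2(s,0)/s^3$ vanishes at both ends.

We now insert \eqref{eq:pw} and use $\partial_td^J_{\lambda\lambda}|_{t=0}=[J(J+1)-\lambda^2]/s$. Termwise differentiation is legitimate because the slope exists, $\rho_{\lambda J}\ge0$, and $0\le1-d^J_{\lambda\lambda}\le\theta^2[J(J+1)-\lambda^2]/4$. The result is
\begin{equation}
\label{eq:null}
\int_0^\infty\frac{ds}{s^4}\,N=0,\qquad N=\sum_{\lambda,J}w_{\lambda J}\,n_{\lambda J}\,\rho_{\lambda J},\qquad
n_{0J}=J(J+1),\quad n_{2J}=J(J+1)-7 .
\end{equation}

We do not claim this null constraint as new. At weak coupling, it follows from equating the sum rule for $g_3$ in equation (4.3) of~\cite{Henriksson1} with the one given by the forward dispersion relation for $F$. We need two of its properties. It remains valid in the presence of photon loops, and only one of its coefficients is negative, as table~\ref{tab:waves} shows. Absorption in all the higher waves must therefore be balanced by the single wave $(\lambda,J)=(2,2)$.

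\begin{table}[!h]
\caption{\label{tab:waves}Weights and sum-rule coefficients of the lowest photon-photon partial waves.}
\begin{center}
\begin{tabular}{ccccccc}
\toprule
$(\lambda,J)$ & $(2,2)$ & $(0,0)$ & $(2,3)$ & $(0,2)$ & $(2,4)$ & $(0,4)$\\
\midrule
$w_{\lambda J}$ & 5 & 2 & 7 & 10 & 9 & 18\\
$n_{\lambda J}$ & $-1$ & 0 & 5 & 6 & 13 & 20\\
\bottomrule
\end{tabular}
\end{center}
\end{table}

\subsection{Scattering below the pair threshold}

Since $N\ge-5\rho_{22}$, splitting \eqref{eq:null} at $s=M^2$ gives
\begin{equation}
\label{eq:budget}
\int_0^1dx\,x^2N\le b,\qquad b\equiv5M^6\int_0^{M^2}\frac{ds}{s^4}\,\rho_{22}(s).
\end{equation}
The number $b$ is the only dynamical input to our limit. Bound states of any spin other than 2, including a spin-0 monopolium of any mass, do not appear as resonances in it.

At low energy, $T_2\simeq g_2s^2d^2_{22}$, and unitarity gives $\rho_{22}\propto s^4$. We say that the spin-2 wave \textit{does not become strong before the scale} $\Lambda$ if
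\begin{equation}
\label{eq:envelope}
\rho_{22}(s)\le2\,(s/\Lambda^2)^4\quad\text{for }s\le\Lambda^2 .
\end{equation}
This envelope follows the low-energy power law and reaches the unitarity limit at $\Lambda$. Using $\rho_{22}\le2$ between $\Lambda$ and $M$, we find
\begin{equation}
\label{eq:bLambda}
b+\frac{10}{3}\le\frac{40}{3}\left(\frac{M}{\Lambda}\right)^6\quad\text{for }\Lambda\le M .
\end{equation}
Our reference case is $\Lambda=M$, for which $b\le10$. It allows the wave to be maximally strong at the threshold itself.

A light spin-2 resonance can make $b$ much larger. If it is narrow, with mass $M_R$ and helicity-2 diphoton width $\Gamma_2$, it contributes $10\pi(\Gamma_2/M_R)(M/M_R)^6$. The benchmark calculations include no such state.

\section{\label{sec:limit}Upper limit on photon fusion}

For real $k$, we have the identity
\[1-|S|^2-2k(1-\operatorname{Re}S)=(1-k)^2-|S-k|^2 .\]
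Its maximum over $|S|\le1$ is $(1-k)^2-(|k|-1)_+^2$, where $a_+=\max(a,0)$. We apply this to each wave in \eqref{eq:ybound} with $k=n_{\lambda J}/v$. For every $v>0$ and at every energy,
\begin{equation}
\label{eq:pointwise}
y\le\Phi(v)+\frac{2N}{v},\qquad
\Phi(v)=2+5\psi(v)+\sum_{n_{\lambda J}>0}w_{\lambda J}\left(1-\frac{n_{\lambda J}}{v}\right)_+^2 .
\end{equation}
Here $\psi=(1+1/v)^2$ for $v\ge1$ and $\psi=4/v$ for $v\le1$. The sum in $\Phi$ has finitely many nonzero terms, and the integral of $N$ is controlled by \eqref{eq:budget}.

We express the results through the averages
\begin{equation}
\bar y_p=p\int_0^1dx\,x^{p-1}y(x)=\frac{p\,M^{2p}}{2\pi}\int_{M^2}^\infty\frac{ds}{s^p}\,\sigma(s),
\end{equation}
which describe production by a photon luminosity falling as $s^{-p}$.

\subsection{The third moment}

For constant $v$, equations \eqref{eq:pointwise} and \eqref{eq:budget} give $\bar y_3\le\Phi(v)+6b/v$. In the range $6\le v\le13$, table~\ref{tab:waves} gives
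\begin{equation}
\Phi(v)=2+5\left(1+\frac1v\right)^2+7\left(1-\frac5v\right)^2+10\left(1-\frac6v\right)^2=24-\frac{180}{v}+\frac{540}{v^2}.
\end{equation}
The best choice is $v=180/(30-b)$, which lies in this range for $0\le b\le16$. It gives $\bar y_3\le9+b-b^2/60$, or
\begin{equation}
\label{eq:main}
\boxed{\;\int_{4m^2}^\infty\frac{ds}{s^3}\,\sigma(s)\le\frac{\pi}{96\,m^6}\left(9+b-\frac{b^2}{60}\right)\quad\text{for }0\le b\le16.\;}
\end{equation}
For $b\le10$, we obtain $\bar y_3\le52/3$, and the right-hand side is at most $13\pi/(72m^6)$.

The constant cannot be improved using only partial-wave unitarity and \eqref{eq:null}. To see this, take
\[S_{00}=0,\qquad S_{22}=-1/v,\qquad S_{23}=5/v,\qquad S_{02}=6/v\]
above threshold, with all other $S_{\lambda J}=1$, and let only the $(2,2)$ wave scatter below threshold. Then $N=90-540/v=3b$ above threshold, so \eqref{eq:null} holds. The right-hand side of \eqref{eq:ybound} equals $24-540/v^2=9+b-b^2/60$. We do not claim that a field theory realizes these waves.

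\subsection{Arbitrary weight and arbitrary $b$}

We first show that, for all $v>0$,
\begin{equation}
\label{eq:Phi}
\Phi(v)\le7+\frac{20}{v}+\frac{2v}{3}.
\end{equation}
The first two terms of $\Phi$ add up to at most $7+20/v$. To bound the sum, we assign to each wave an interval of length $w_{\lambda J}$:
\begin{align*}
I_{2J}&=[\,J^2-9,\ (J+1)^2-9\,], && J=3,4,5,\dots,\\
I_{0J}&=[\,J(J-1)-2,\ (J+1)(J+2)-2\,], && J=2,4,6,\dots.
\end{align*}
Each family tiles $[0,\infty)$, and the midpoints are $n_{2J}-\frac32$ and $n_{0J}-1$. The function $f(n)=(1-n/v)_+^2$ is non-increasing and convex, so $w_{\lambda J}f(n_{\lambda J})\le\int_{I_{\lambda J}}f\,dn$. Each family therefore contributes at most $\int_0^\infty f\,dn=v/3$, which proves \eqref{eq:Phi}.

Now let $W(x)\ge0$ be any weight and let $\mu>0$. We set $v=2W/(\mu x^2)$ in \eqref{eq:pointwise} and multiply by $W$:
\begin{equation}
Wy\le7W+\mu x^2(N+10)+\frac{4W^2}{3\mu x^2}.
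\end{equation}
This also holds where $W=0$, since $N\ge-10$. Integrating with \eqref{eq:budget} and minimizing over $\mu$, we find
\begin{equation}
\label{eq:general}
\int_0^1dx\,Wy\le7\int_0^1dx\,W+\frac43\left[(3b+10)\int_0^1dx\,\frac{W^2}{x^2}\right]^{1/2}
\end{equation}
for every $b\ge0$. The choice $W=px^{p-1}$ gives
\begin{equation}
\label{eq:power}
\bar y_p\le7+\frac{4p}{3}\sqrt{\frac{3b+10}{2p-3}}\quad\text{for }p>\frac32 .
\end{equation}
In particular, $\bar y_3\le7+4\sqrt{b+10/3}$, so the limit grows only as $\sqrt b$.

\section{\label{sec:validation}Benchmark moments and validation}

\subsection{Moments at leading order}

The moments of \eqref{eq:LO0} and \eqref{eq:LOhalf} reduce to Euler beta functions. Using $dl/dx=-1/(x\beta)$, we have
\[A_k\equiv\int_0^1dx\,x^{k-1}\beta=B(k,\tfrac32),\qquad C_k\equiv\int_0^1dx\,x^{k-1}l=\frac{B(k,\frac12)}{k}.\]
It follows that
\begin{align}
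\bar y_p^\text{LO}&=p\,\alpha_g^2\left(A_p+A_{p+1}-C_{p+1}+\tfrac12C_{p+2}\right)&&\text{for spin-0},\\
\bar y_p^\text{LO}&=p\,\alpha_g^2\left(2C_p+2C_{p+1}-C_{p+2}-2A_p-2A_{p+1}\right)&&\text{for spin-}\tfrac12 .
\end{align}
Table~\ref{tab:moments} lists the values. As a check on the normalization, the forward dispersion relation gives $g_2=(2/\pi)\int\sigma\,ds/s^2=\bar y_2/(8m^4)$. For spin-$\frac12$ this is $11\alpha_g^2/(45m^4)$, the Euler-Heisenberg value.

\begin{table}[!h]
\caption{\label{tab:moments}Moments of the LO cross sections and the all-order limit for $b\le10$. The limit is taken from \eqref{eq:main} for $p=3$ and from \eqref{eq:power} otherwise.}
\begin{center}
\begin{tabular}{lccccc}
\toprule
$p$ & 2 & 3 & 4 & 5 & 6\\
\midrule
$\bar y_p^\text{LO}/\alpha_g^2$, spin-0 & $16/45$ & $8/25$ & 0.2980 & 0.2815 & 0.2679\\
$\bar y_p^\text{LO}/\alpha_g^2$, spin-$\frac12$ & $88/45$ & $112/75$ & 1.2326 & 1.0625 & 0.9418\\
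Limit on $\bar y_p$ & 23.9 & $52/3$ & 22.1 & 22.9 & 23.9\\
\bottomrule
\end{tabular}
\end{center}
\end{table}

\subsection{The sum rule in scalar QED}

At order $g^4$ the only absorption is pair production, so \eqref{eq:null} can be tested on the Born amplitudes. For spin-0 these are $2g^2a_\lambda e^{i\lambda\phi}$ up to a sign, with
\[a_0=\frac xD,\qquad a_2=1-\frac xD,\qquad D=1-\beta^2c^2 .\]
Here $c$ is the cosine of the production angle and $\phi$ is the azimuth. For spinless final particles, $J(J+1)$ acts as minus the Laplacian on the sphere. The integral in \eqref{eq:null} is then proportional to
\begin{equation}
I=\int_0^1dx\,x^2\beta\int_0^1dc\left\{(1-c^2)\left[(\partial_ca_0)^2+(\partial_ca_2)^2\right]+\frac{4a_2^2}{1-c^2}-7a_2^2\right\}.
\end{equation}
We change variables to $q=\beta c$ and $r=x/D$, so that $D=1-q^2$ and $\beta^2-q^2=D(1-r)$. Then
\begin{align}
I&=\int_0^1dq\int_0^1dr\,r^2D^2(1-r)\left[8q^2r^2+4(1-rD)-7D(1-r)\right]\nonumber\\
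&=\int_0^1dq\left(\frac35D^2-\frac7{10}D^3\right)=\frac35\cdot\frac8{15}-\frac7{10}\cdot\frac{16}{35}=0 .
\end{align}
The Born amplitudes thus satisfy the sum rule exactly. At large $\alpha_g$, they do so with a $(2,2)$ wave far outside its unitarity range.

\section{\label{sec:collisions}Limits for proton and heavy-ion beams}

As in~\cite{SongTaylor}, the photon-fusion cross section for beams $A$ and $B$ is $\sigma_{AB}=\int_{M^2}^\infty ds\,\mathcal L(s)\,\sigma(s)$, where $\mathcal L$ is the photon-photon luminosity. Setting $W=2\pi\mathcal L(M^2/x)/x$ in \eqref{eq:general} gives a limit for any beams and any mass:
\begin{equation}
\label{eq:hadronic}
\sigma_{AB}\le14\pi\int_{4m^2}^\infty\frac{ds}{s}\,\mathcal L(s)+\frac{\pi}{3m^3}\left[(3b+10)\int_{4m^2}^\infty ds\,s^2\mathcal L(s)^2\right]^{1/2}.
\end{equation}

The comparison with LO can also be made independently of the luminosity. Consider a family of theories in which $m$ is the only scale, as in the benchmark models, so that $y(x)$ and $b$ do not depend on $m$. Exchanging the order of integration gives
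\begin{equation}
\label{eq:average}
\int_0^\infty dM^2\,M^{2p-2}\,\sigma_{AB}=\frac{2\pi}{p}\,\bar y_p\int_0^\infty ds\,s^{p-1}\mathcal L(s).
\end{equation}
The ratio of the mass-averaged LO and exact cross sections is therefore $\bar y_p^\text{LO}/\bar y_p$, for protons and ions alike.

\subsection{Ultraperipheral heavy-ion collisions}

Let $Z$, $\gamma$ and $R_A$ be the charge, Lorentz factor and radius of the ion, and define $\omega_0=\gamma/R_A$ and $\xi=\omega/\omega_0$. The equivalent photon flux used in~\cite{SongTaylor} can be written as
\begin{equation}
\frac{dn_\gamma}{d\omega}=\frac{2Z^2\alpha}{\pi\omega}\,\frac{h(\xi)}{\xi^2},\qquad h(\xi)=\xi^2\int_\xi^\infty d\xi'\,\xi'K_1^2(\xi').
\end{equation}
Since $s=4\omega_1\omega_2$, the luminosity is
\begin{equation}
s^3\mathcal L(s)=\frac{64Z^4\alpha^2\omega_0^4}{\pi^2}\int_{-\infty}^\infty d\eta\,h(\xi_0e^\eta)\,h(\xi_0e^{-\eta}),\qquad \xi_0=\frac{\sqrt s}{2\omega_0}.
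\end{equation}
We have $\int_0^\infty h\,d\xi/\xi=\frac12\int_0^\infty\xi^3K_1^2\,d\xi=\frac13$. From tabulated Bessel functions, the maximum of $h$ is $0.164<\frac16$, reached near $\xi=0.87$. The integral over $\eta$ is therefore below $\frac1{18}$, and
\begin{equation}
\label{eq:UPC}
\sigma_\text{UPC}(m)\le\frac{Z^4\alpha^2\omega_0^4}{27\pi\,m^6}\,\bar y_3 .
\end{equation}
For lead-lead collisions at $\sqrt{s_\text{NN}}=5.5$~TeV, we take $Z=82$ and $\omega_0=82$~GeV. For $b\le10$, this gives
\begin{equation}
\label{eq:PbPb}
\sigma_\text{PbPb}\le29~\mu\text{b}\times\left(\frac{82~\text{GeV}}{m}\right)^6
\end{equation}
for every charge and spin. A veto on hadronic interactions can only lower the cross section. Far from $m\sim\omega_0$, equation \eqref{eq:hadronic} is the stronger limit.

\subsection{Proton-proton collisions}

For protons, \eqref{eq:hadronic} can be evaluated with any photon distribution. Here we only estimate its size, by treating the luminosity as a power law fixed by published cross sections.

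At 13~TeV, and with $\alpha=1/127.94$, table~II of~\cite{ResumScalar} gives spin-0 LO cross sections of 111~fb for $|z|=60$ at $m=1.857$~TeV and 576~fb for $|z|=100$ at $m=1.948$~TeV. Since $\sigma_\text{LO}\propto z^4m^{-2p}$ for a power law, these correspond to $p\approx4$. The second point has $\bar y_4^\text{LO}\approx1820$, while the limit for $b\le10$ is 22.1. The largest allowed cross section at this mass is therefore about 7~fb, for any charge and spin. The LO and resummed values for $|z|=100$ are 576~fb and 1591~fb.

\section{\label{sec:results}Results and conclusions}

Table~\ref{tab:results} compares the third moment of the published cross sections with the limit. For $b\le10$, the LO cross section exceeds the limit for $|z|\ge22$ at spin-$\frac12$, for $|z|\ge32$ at spin-0, and for every magnetic charge. The resummed HECO cross sections exceed it for $|z|\ge15$ and $|z|\ge25$, respectively. A velocity-dependent monopole coupling reduces the excess but does not remove it.

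\begin{table}[!h]
\caption{\label{tab:results}Third moment of the published photon-fusion cross sections. The excess is the ratio to the limit $52/3$ for $b\le10$. The quantity $b_\text{min}=(\bar y_3-7)^2/16-10/3$ is the smallest $b$ compatible with \eqref{eq:power}.}
\begin{center}
\begin{tabular}{lcccccc}
\toprule
 & \multicolumn{3}{c}{Spin-0} & \multicolumn{3}{c}{Spin-$\frac12$}\\
Model & $\bar y_3$ & Excess & $b_\text{min}$ & $\bar y_3$ & Excess & $b_\text{min}$\\
\midrule
$1g_\textrm{D}$, LO~\cite{SongTaylor} & 375 & 22 & $8.5\times10^3$ & 1750 & 101 & $1.9\times10^5$\\
$2g_\textrm{D}$, LO~\cite{SongTaylor} & 6010 & 350 & $2.2\times10^6$ & 28000 & 1600 & $4.9\times10^7$\\
$\beta g_\textrm{D}$, LO~\cite{Baines} & 49 & 2.8 & $1.1\times10^2$ & 331 & 19 & $6.5\times10^3$\\
$|z|=60$, LO~\cite{SongTaylor} & 221 & 13 & $2.9\times10^3$ & 1030 & 59 & $6.6\times10^4$\\
$|z|=60$, resummed~\cite{ResumFermion,ResumScalar} & 610 & 35 & $2.3\times10^4$ & 4910 & 280 & $1.5\times10^6$\\
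\bottomrule
\end{tabular}
\end{center}
\end{table}

The excess does not come from extrapolating the models to high energy, since more than 90\% of the third moment of \eqref{eq:LO0} and \eqref{eq:LOhalf} lies at $\sqrt s<4m$. It also persists for steeper luminosities. At $p=6$, the $1g_\textrm{D}$ cross sections still exceed the limit by factors of 13 for spin-0 and 46 for spin-$\frac12$.

The columns $b_\text{min}$ require no assumption about the strength of scattering below threshold. A theory that reproduces the LO cross section of a spin-$\frac12$ Dirac monopole, as proposed in~\cite{ResumMonopole}, must have $b\gtrsim1.9\times10^5$. By \eqref{eq:bLambda}, its spin-2 light-by-light wave must then rise above the envelope \eqref{eq:envelope} before $\sqrt s=0.41\,m$, about one fifth of the pair threshold.

The result has definite limitations. We have not computed $b$, and a strongly coupled HIP sector may well contain deeply bound spin-2 states that make it large. In that case \eqref{eq:hadronic} still holds, but weakens as $(M/\Lambda)^3$. The limit applies to the fusion of one photon from each beam, and does not constrain Schwinger production in the coherent field of the ions~\cite{Gould}. Finally, an upper limit is not a prediction, and the true cross section may lie far below it.

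In conclusion, we have bounded the photon-fusion production of monopoles and HECOs to all orders in their coupling, in a closed form that applies to any photon luminosity. At fixed $b$, the growth of the LO cross section with the fourth power of the charge cannot continue, and for $b\le10$ it must stop by $|z|\approx20$--$30$. Mass limits based on the LO or resummed photon-fusion cross sections at larger charges therefore presuppose enhanced spin-2 photon-photon scattering below the pair threshold, which none of those calculations contains.

\begin{thebibliography}{99}
\bibitem{Dirac} P.~A.~M. Dirac, Proc. R. Soc. Lond. A \textbf{133}, 60 (1931).
\bibitem{SongTaylor} W.-Y. Song and W. Taylor, J. Phys. G \textbf{49}, 045002 (2022), arXiv:2107.10789.
\bibitem{Baines} S. Baines, N.~E. Mavromatos, V.~A. Mitsou, J.~L. Pinfold and A. Santra, Eur. Phys. J. C \textbf{78}, 966 (2018), arXiv:1808.08942.
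\bibitem{ATLAS} ATLAS Collaboration, JHEP \textbf{11}, 112 (2023), arXiv:2308.04835.
\bibitem{MitsouReview} V.~A. Mitsou, \textit{Magnetic monopoles: from Dirac to the Large Hadron Collider}, arXiv:2605.02869.
\bibitem{ResumFermion} J. Alexandre, N.~E. Mavromatos, V.~A. Mitsou and E. Musumeci, \textit{Resummation schemes for high-electric-charge objects leading to improved experimental mass limits}, arXiv:2310.17452.
\bibitem{ResumScalar} J. Alexandre, N.~E. Mavromatos, V.~A. Mitsou and E. Musumeci, \textit{Impact of resummation on the production and experimental bounds of scalar high-electric-charge objects}, arXiv:2412.19001.
\bibitem{ResumMonopole} J. Alexandre, N.~E. Mavromatos, V.~A. Mitsou and E. Musumeci, \textit{Magnetic-monopole resummation justifies perturbatively calculated collider production cross sections}, arXiv:2603.24200.
\bibitem{Javaid} M.~T. Javaid, H. Sagheer, I. Ahmed, D. Farooq and J. Muhammad, \textit{Discovery reach and spin identification of magnetic monopoles at a muon collider}, arXiv:2612.27080.
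\bibitem{Drukier} A.~K. Drukier and S. Nussinov, Phys. Rev. Lett. \textbf{49}, 102 (1982).
\bibitem{MitsouMusumeci} V.~A. Mitsou and E. Musumeci, \textit{Constraining magnetic monopoles and multiply charged particles with diphoton events at the LHC}, arXiv:2604.07300.
\bibitem{Yndurain} F.~J. Yndur\'ain, Phys. Lett. B \textbf{31}, 368 (1970).
\bibitem{Martin} A. Martin, Phys. Rev. D \textbf{80}, 065013 (2009).
\bibitem{Correia} M. Correia, A. Georgoudis and A.~L. Guerrieri, \textit{Cross-section bootstrap: unveiling the Froissart amplitude}, arXiv:2506.04313.
\bibitem{Tolley} A.~J. Tolley, Z.-Y. Wang and S.-Y. Zhou, JHEP \textbf{05}, 255 (2021), arXiv:2011.02400.
\bibitem{CaronHuot} S. Caron-Huot and V. Van Duong, JHEP \textbf{05}, 280 (2021), arXiv:2011.02957.
\bibitem{Henriksson1} J. Henriksson, B. McPeak, F. Russo and A. Vichi, \textit{Rigorous bounds on light-by-light scattering}, arXiv:2107.13009.
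\bibitem{Henriksson2} J. Henriksson, B. McPeak, F. Russo and A. Vichi, \textit{Bounding violations of the weak gravity conjecture}, arXiv:2203.08164.
\bibitem{Haring} K. H\"aring, A. Hebbar, D. Karateev, M. Meineri and J. Penedones, JHEP \textbf{10}, 103 (2024), arXiv:2211.05795.
\bibitem{Davighi} J. Davighi, S. Melville and T. You, \textit{Natural selection rules: new positivity bounds for massive spinning particles}, arXiv:2108.06334.
\bibitem{Chiang} L.-Y. Chiang, Y.-t. Huang, L. Rodina and H.-C. Weng, \textit{De-projecting the EFThedron}, arXiv:2204.07140.
\bibitem{Milton} K.~A. Milton, Rep. Prog. Phys. \textbf{69}, 1637 (2006).
\bibitem{Gould} O. Gould, D.~L.-J. Ho and A. Rajantie, Phys. Rev. D \textbf{100}, 015041 (2019).
\end{thebibliography}

\end{document}
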